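\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Short proofs of the basic theorems on minimax quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma, Verchand and Samworth base their theory of high-probability minimax lower bounds on two theorems. One compares the minimax quantile with the lower minimax quantile, and the other deduces quantile lower bounds from local risk lower bounds. We give short, self-contained proofs of both, and of the boosting result that accompanies them. The first theorem comes down to two inclusions between sets of thresholds. The second follows from one pointwise inequality, which yields a stronger bound that can be attained. For boosting, we replace the theory of measurable correspondences by a search through a dense sequence, and obtain a constant that does not grow with the amount of boosting.
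\end{abstract}

\section{Introduction}

Estimators with the same risk can make large errors with very different probabilities, as the problem of estimating a heavy-tailed mean shows \citep{catoni2012}. It is therefore natural to ask how small a loss can be guaranteed, uniformly over a model, with probability $1-\delta$. \citet{ma2024}, henceforth MVS, call this quantity the \emph{minimax quantile} $\M(\delta)$ and develop general methods for bounding it from below.

Their paper has two theorems. Theorem~4 shows that $\M(\delta)$ essentially agrees with a more tractable quantity $\M_-(\delta)$, and Theorem~8 bounds $\M_-(\delta)$ from below, for small $\delta$, in terms of the minimax risk over a bounded set. Their Proposition~9 carries such bounds over to every $\delta<1/2$. We prove all three results in full generality, using only the definitions and elementary facts.

The common device is to derive an explicit inequality for an arbitrary estimator in terms of its worst-case tail probability, and to optimise over estimators only at the end. This shortens the three arguments as follows.
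\begin{itemize}
\item For Theorem~4, MVS exchange infima and suprema one at a time, through approximation arguments. We write $\M$ and $\M_-$ as infima of nested sets of thresholds, after which no approximation is needed.
\item For Theorem~8, MVS introduce a restricted class of estimators, prove a tail bound for that class, transfer it to all estimators by comparing tails at a perturbed threshold, and take a limit. We bound the loss of one modified estimator pointwise and take expectations.
\item For Proposition~9, MVS use two lemmas that rest on Carath\'eodory functions, weakly measurable correspondences and the Kuratowski--Ryll-Nardzewski selection theorem. We write down an estimator with countably many values, whose measurability is immediate.
\end{itemize}

Section~\ref{sec:setup} states the results and Section~\ref{sec:examples} gives three illustrations. The proofs are in Section~\ref{sec:proofs} and do not depend on the illustrations.

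\subsection{Related work}

The framework and the three results are due to MVS. \citet[Lemma~6]{chhor2024} independently obtained a related passage from bounds in expectation to bounds in probability, and \citet{elhanchi2024} studied quantile risk in linear regression. More recently, \citet{bongole2025,bongole2026} adapted the original proof of Theorem~4 to interactive decision problems, and \citet{esposito2026} combined that theorem with a Neyman--Pearson converse. We know of no earlier simplification of the proofs.

Several ideas below are borrowed. The equivalence between quantile bounds and tail bounds is textbook material \citep[e.g.][Lemma~21.1]{vdv1998}. Resetting an estimator to a fixed point when it strays too far, and using a reverse Markov inequality, both come from the proof of Theorem~8 in MVS. Our contribution there is to merge these steps into a single, sharper inequality. Boosting by means of a point close to a majority of independent estimates goes back to \citet{nemirovski1983}, is developed by \citet{hsu2016}, and is also the method of MVS. Taking the first suitable term of a dense sequence is the usual opening step in proving the selection theorem of \citet{krn1965}; we observe that here this step suffices.

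\subsection{Notation}

Infima and suprema are taken in $[0,\infty]$, so that $\inf\emptyset=\infty$ and $\sup\emptyset=0$. Monotonicity is meant in the weak sense. For odd $m\in\mathbb{N}$ and $x\in[0,1]$, let $h_m(x)\coloneqq\mathbb{P}\{\mathrm{Bin}(m,x)>m/2\}$, a continuous and increasing function of $x$. We abbreviate $h(x)\coloneqq h_3(x)=x^3+3x^2(1-x)$ and write $h^{\circ k}$ for the $k$th iterate of $h$.

\section{Problem setup and main results}\label{sec:setup}

We work in the setting of MVS. The parameter space is a non-empty pseudo-metric space $(\Theta,d)$ with its Borel $\sigma$-algebra. Each $\theta\in\Theta$ indexes a family $\cP_\theta$ of distributions on a measurable space $\mathcal{X}$, and an \emph{estimator} is a measurable map $\hat\theta:\mathcal{X}\to\Theta$. The loss is $L(\theta,\theta')\coloneqq g\bigl(d(\theta,\theta')\bigr)$, where $g:[0,\infty)\to[0,\infty)$ is increasing. For $r\geq0$, put
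\[
T(\hat\theta,r)\coloneqq\sup_{\theta\in\Theta}\sup_{P\in\cP_\theta}P\bigl\{L(\hat\theta,\theta)>r\bigr\}
\qquad\text{and}\qquad
\tau(r)\coloneqq\inf_{\hat\theta}T(\hat\theta,r).
\]

\begin{defn}[MVS, Definitions~1 and~3]
For $\delta\in(0,1]$, the \emph{minimax quantile} and the \emph{lower minimax quantile} are, respectively,
\begin{align*}
\M(\delta)&\coloneqq\inf_{\hat\theta}\sup_{\theta\in\Theta}\sup_{P\in\cP_\theta}\,\inf\bigl\{r\geq0:P\{L(\hat\theta,\theta)\leq r\}\geq1-\delta\bigr\},\\
\M_-(\delta)&\coloneqq\inf\{r\geq0:\tau(r)\leq\delta\}.
\end{align*}
\end{defn}

The first result says that these two quantities are almost interchangeable.

\begin{thm}[MVS, Theorem~4]\label{thm:sandwich}
Whenever $0<\xi<\delta\leq1$,
\begin{equation}\label{eq:sandwich}
\M_-(\delta)\leq\M(\delta)\leq\M_-(\delta-\xi).
\end{equation}
The set of $\delta\in(0,1]$ with $\M_-(\delta)\neq\M(\delta)$ is at most countable.
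\end{thm}

Next, for $\Theta_0\subseteq\Theta$, define the local minimax risk
\[
\R(\Theta_0)\coloneqq\inf_{\hat\theta}\sup_{\theta\in\Theta_0}\sup_{P\in\cP_\theta}\mathbb{E}_P L(\hat\theta,\theta),
\]
where the estimators may take values anywhere in $\Theta$.

\begin{thm}\label{thm:risk}
Let $\Theta_0\subseteq\Theta$ be a non-empty set of finite diameter $D$, let $t\geq0$ and let $\delta\in(0,1)$. If
\begin{equation}\label{eq:hyp}
\R(\Theta_0)\geq(1-\delta)\,g(t)+\delta\,g(D+t),
\end{equation}
then $\M_-(\delta)\geq g(t)$.
\end{thm}

This contains the second theorem of MVS.

\begin{cor}[MVS, Theorem~8]\label{cor:risk}
Let $\Theta_0$ and $D$ be as above, with $g(D)>0$, and let $0\leq\Delta\leq\R(\Theta_0)$. If $\epsilon>0$ and $0<\delta<\frac{\Delta-g(\epsilon D)}{g((1+\epsilon)D)}$, then $\M_-(\delta)\geq g(\epsilon D)$.
\end{cor}

\begin{proof}
Put $t\coloneqq\epsilon D$. Then $\R(\Theta_0)\geq\Delta>g(t)+\delta g(D+t)$, so \eqref{eq:hyp} holds. Also $\delta<1$, since a constant estimator in $\Theta_0$ shows that $\Delta\leq g(D)$. Now apply Theorem~\ref{thm:risk}.
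\end{proof}

To reach larger values of $\delta$, one compares the model with its $m$-fold product, in which $\cP_\theta$ is replaced by $\{P^{\otimes m}:P\in\cP_\theta\}$. We mark quantities for the product model with a superscript~$(m)$.

\begin{prop}\label{prop:boost}
Assume that $\Theta$ is separable, that $g$ is continuous and that, for some $A>0$,
\begin{equation}\label{eq:quasi}
L(\theta_1,\theta_2)\leq A\bigl\{L(\theta_1,\theta_3)+L(\theta_2,\theta_3)\bigr\}\qquad\text{for all }\theta_1,\theta_2,\theta_3\in\Theta.
\end{equation}
\begin{enumerate}
\item[(a)] For odd $m\in\mathbb{N}$ and $\delta\in(0,1]$, we have $\M_-^{(m)}\bigl(h_m(\delta)\bigr)\leq2A\,\M_-(\delta)$.
\item[(b)] Let $0<\delta_-<\delta_+<1/2$. Some $k\in\mathbb{N}$ satisfies $h^{\circ k}(\delta_+)\leq\delta_-$, and for each such $k$ and all $\delta\in(0,\delta_+]$, we have $\M_-(\delta)\geq(2A)^{-k}\M_-^{(3^k)}(\delta_-)$.
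\end{enumerate}
\end{prop}

Part~(b) is Proposition~9 of MVS, with their assumption that $\Theta$ is Polish weakened to separability. Part~(a) with $m$ large reaches any level $\delta_-$ at the cost of a single factor of $2A$.

\section{Examples}\label{sec:examples}

\subsection{Equality in Theorem~\ref{thm:risk}}

Let $\Theta=\mathcal{X}=\{0,1\}^3$ with the Hamming distance, let $g(x)=x$ and fix $\delta\in(0,1/4]$. Given $\theta$, the observation $X$ is the vertex opposite $\theta$ with probability $\delta$, and is otherwise a uniformly chosen neighbour of $\theta$. The estimator $X$ shows that $\M(\delta)\leq1$.

Let $\Theta_0$ consist of the four vertices of even weight, so that $D=2$. Under the uniform prior on $\Theta_0$, each coordinate satisfies
\[
\mathbb{P}(\theta_j\neq X_j\mid X)=\delta+\frac{1-\delta}{3}=\frac{1+2\delta}{3}\leq\frac12.
\]
Every estimator therefore errs in each coordinate with probability at least $(1+2\delta)/3$, so $\R(\Theta_0)\geq1+2\delta$. This is \eqref{eq:hyp} with $t=1$, and Theorem~\ref{thm:risk} gives the exact value $\M_-(\delta)=1$. With the same $\Theta_0$ and $\Delta=1+2\delta$, Corollary~\ref{cor:risk} gives only $1/(1+\delta)$. Taking $t$ slightly above $1$ shows that the right-hand side of \eqref{eq:hyp} cannot be multiplied by any constant less than $1$.

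\subsection{An exceptional level in Theorem~\ref{thm:sandwich}}

Let $\Theta=\{0,1\}$ with zero--one loss, and let both $\cP_0$ and $\cP_1$ consist of the uniform distributions $U_b$ on $[0,b]$, for $b\in[1,2]$. An estimator is the indicator of a Borel set $B\subseteq[0,2]$, and for $r\in[0,1)$,
\[
T(\mathbf{1}_B,r)=\frac12+\sup_{b\in[1,2]}\Bigl|U_b(B)-\frac12\Bigr|.
\]
Unions of alternate intervals of length $1/n$ make the supremum arbitrarily small, so $\M_-(1/2)=0$. The supremum is never zero, since differentiating $bU_b(B)=b/2$ would give $\mathbf{1}_B=1/2$ almost everywhere on $[1,2]$. Hence $\M(1/2)=1$.

Thus $r>\M_-(\delta)$ does not guarantee an estimator with $T(\hat\theta,r)\leq\delta$. The proof of the boosting lemma in MVS starts from such an estimator. Optimising over estimators last, as we do below, avoids this small difficulty.

\subsection{Gaussian mean estimation}

Consider $n$ independent Gaussian vectors with unknown mean and known covariance $\Sigma$, under squared Euclidean loss, so that $A=2$. In proving their Proposition~10, MVS show that $\M_-(1/15)\geq\mathrm{tr}(\Sigma)/(100n)$ for every $n$, and boost this to $\M_-(1/4)\geq\mathrm{tr}(\Sigma)/(14400n)$. Since $h_9(1/4)=12826/4^9<1/15$, Proposition~\ref{prop:boost}(a) with $m=9$ turns the same input into $\M_-(1/4)\geq\mathrm{tr}(\Sigma)/(3600n)$.

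\section{Proofs from Section~\ref{sec:setup}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Distribution functions are right-continuous, so the $(1-\delta)$th quantile of $L(\hat\theta,\theta)$ under $P$ is at most $r\geq 0$ if and only if $P\{L(\hat\theta,\theta)>r\}\leq\delta$. The worst-case quantile of $\hat\theta$ is thus at most $r$ if and only if $T(\hat\theta,r)\leq\delta$, and so
\[
\M(\delta)=\inf\bigl\{r\geq0:T(\hat\theta,r)\leq\delta\text{ for some }\hat\theta\bigr\}.
\]
By the definition of $\tau$,
\[
\{r:\tau(r)\leq\delta-\xi\}\subseteq\bigl\{r:T(\hat\theta,r)\leq\delta\text{ for some }\hat\theta\bigr\}\subseteq\{r:\tau(r)\leq\delta\},
\]
and taking infima gives \eqref{eq:sandwich}. In particular, $\M(\delta')\leq\M_-(\delta)$ for $\delta<\delta'$, so the open intervals $\bigl(\M_-(\delta),\M(\delta)\bigr)$ are pairwise disjoint. Only countably many of them can be non-empty.
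\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
Suppose that $\M_-(\delta)<g(t)$, so that $\tau(r)\leq\delta$ for some $r\in[0,g(t))$. The set
\[
K\coloneqq\{y\in\Theta:d(y,\theta)\leq D+t\text{ for all }\theta\in\Theta_0\}
\]
is closed and contains $\Theta_0$. Given an estimator $\hat\theta$, let the estimator $\tilde\theta$ equal $\hat\theta$ when $\hat\theta\in K$, and a fixed point of $\Theta_0$ otherwise. Then, for every $\theta\in\Theta_0$,
\begin{equation}\label{eq:pointwise}
L(\tilde\theta,\theta)\leq r+\{g(D+t)-r\}\,\mathbf{1}_{\{L(\hat\theta,\theta)>r\}}.
\end{equation}
Indeed, the left-hand side never exceeds $g(D+t)$, because $\tilde\theta\in K$. And if $L(\hat\theta,\theta)\leq r$, then $d(\hat\theta,\theta)<t$, so $\hat\theta\in K$ by the triangle inequality and $\tilde\theta=\hat\theta$.

Taking expectations in \eqref{eq:pointwise} gives $\R(\Theta_0)\leq r+\{g(D+t)-r\}T(\hat\theta,r)$. The term in braces is positive, so taking the infimum over $\hat\theta$ yields $\R(\Theta_0)\leq(1-\delta)r+\delta g(D+t)$. Since $r<g(t)$ and $\delta<1$, this contradicts \eqref{eq:hyp}.
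\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boost}]
(a) We may assume that $\M_-(\delta)<\infty$. Take $s>\M_-(\delta)$ and then $r\in[0,s)$ with $\tau(r)\leq\delta$, and let $q_1,q_2,\ldots$ be dense in $\Theta$. Given an estimator $\hat\theta$ and data $(x_1,\ldots,x_m)$, call $y\in\Theta$ \emph{popular} if $L\bigl(y,\hat\theta(x_i)\bigr)<s$ for more than $m/2$ indices $i$. Let $\tilde\theta$ be the first popular $q_j$, or $q_1$ if there is none. Each event $\{q_j\text{ is popular}\}$ is measurable, so $\tilde\theta$ is an estimator on $\mathcal{X}^m$.

Suppose that $\theta$ is popular. The popular points form an open set, as $g$ is continuous, so some $q_j$ is popular and hence so is $\tilde\theta$. The two majorities for $\theta$ and $\tilde\theta$ share an index $i$, and \eqref{eq:quasi} with $\theta_3=\hat\theta(x_i)$ gives $L(\tilde\theta,\theta)<2As$.

On the other hand, $\theta$ fails to be popular only if more than $m/2$ of the events $\{L(\hat\theta(x_i),\theta)>r\}$ occur. Under $P^{\otimes m}$ with $P\in\cP_\theta$, these events are independent, with a common probability of at most $T(\hat\theta,r)$. Therefore $\tau^{(m)}(2As)\leq h_m\bigl(T(\hat\theta,r)\bigr)$. As $h_m$ is continuous and increasing, taking the infimum over $\hat\theta$ gives $\tau^{(m)}(2As)\leq h_m(\delta)$. Hence $\M_-^{(m)}\bigl(h_m(\delta)\bigr)\leq2As$, and we let $s\downarrow\M_-(\delta)$.

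(b) On $[0,\delta_+]$ we have $h(x)=x^2(3-2x)\leq cx$, where $c\coloneqq\delta_+(3-2\delta_+)<1$. Thus $h^{\circ k}(\delta_+)\leq c^k\delta_+\to0$, and a suitable $k$ exists. For any such $k$ and $\delta\in(0,\delta_+]$, we have $h^{\circ k}(\delta)\leq\delta_-$. Lower minimax quantiles are decreasing in $\delta$, so $k$ applications of (a) with $m=3$ give
\[
\M_-^{(3^k)}(\delta_-)\leq\M_-^{(3^k)}\bigl(h^{\circ k}(\delta)\bigr)\leq(2A)^k\M_-(\delta).\qedhere
\]
\end{proof}

\begin{thebibliography}{11}

\bibitem[{Bongole et~al.(2025)}]{bongole2025}
Bongole, R., Zamani, A., Oechtering, T.~J. and Skoglund, M. (2025) Risk level dependent minimax quantile lower bounds for interactive statistical decision making. \emph{arXiv preprint arXiv:2510.05808}.

\bibitem[{Bongole et~al.(2026)}]{bongole2026}
Bongole, R., Zamani, A., Oechtering, T.~J. and Skoglund, M. (2026) Minimax quantile lower bounds for interactive statistical decision making with privacy. \emph{arXiv preprint arXiv:2606.23096}.

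\bibitem[{Catoni(2012)}]{catoni2012}
Catoni, O. (2012) Challenging the empirical mean and empirical variance: A deviation study. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, \textbf{48}, 1148--1185.

\bibitem[{Chhor, Klopp and Tsybakov(2024)}]{chhor2024}
Chhor, J., Klopp, O. and Tsybakov, A.~B. (2024) Generalized multi-view model: Adaptive density estimation under low-rank constraints. \emph{arXiv preprint arXiv:2404.17209}.

\bibitem[{El~Hanchi, Maddison and Erdogdu(2024)}]{elhanchi2024}
El~Hanchi, A., Maddison, C.~J. and Erdogdu, M.~A. (2024) Minimax linear regression under the quantile risk. In \emph{Proceedings of the Conference on Learning Theory}, vol.~247, 1516--1572.

\bibitem[{Esposito(2026)}]{esposito2026}
Esposito, A.~R. (2026) Minimax quantile bounds via information measures. \emph{arXiv preprint arXiv:2608.20857}.

\bibitem[{Hsu and Sabato(2016)}]{hsu2016}
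Hsu, D. and Sabato, S. (2016) Loss minimization and parameter estimation with heavy tails. \emph{Journal of Machine Learning Research}, \textbf{17}, 1--40.

\bibitem[{Kuratowski and Ryll-Nardzewski(1965)}]{krn1965}
Kuratowski, K. and Ryll-Nardzewski, C. (1965) A general theorem on selectors. \emph{Bulletin de l'Acad\'emie Polonaise des Sciences}, \textbf{13}, 397--403.

\bibitem[{Ma, Verchand and Samworth(2024)}]{ma2024}
Ma, T., Verchand, K.~A. and Samworth, R.~J. (2024) High-probability minimax lower bounds. \emph{arXiv preprint arXiv:2406.13447}.

\bibitem[{Nemirovski and Yudin(1983)}]{nemirovski1983}
Nemirovski, A. and Yudin, D. (1983) \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley-Interscience.

\bibitem[{van~der Vaart(1998)}]{vdv1998}
van~der Vaart, A.~W. (1998) \emph{Asymptotic Statistics}. Cambridge University Press.

\end{thebibliography}
\end{document}
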